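\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Flood}{\mathrm{Flood}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\weakc}{\stackrel{\mathrm{w}}{\longrightarrow}}

\begin{document}

\title[A short proof of the mean-field diameter limit]{A short proof of the diameter limit in the stochastic mean-field model of distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent exponential lengths of mean $n$. Bhamidi and van der Hofstad proved that the diameter minus $3\log n$ converges in distribution, and that its mean and variance converge as well. We give a short, self-contained proof. The main step is a measure-preserving exchange of edge lengths that turns the vertices with no short edge into typical vertices. It removes the need for Poisson approximation and for the analysis of a conditioned graph. The limit is then identified by monotone convergence.
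\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Let $\cK_n$ be the complete graph on $[n]=\{1,\ldots,n\}$, and let its edges have independent exponential lengths $E_{ij}$ of mean $n$. The length of a path is the sum of the lengths of its edges, and $C_{ij}$ denotes the length of the shortest path, or \emph{geodesic}, from $i$ to $j$. The resulting metric space is the \emph{stochastic mean-field model of distance}. We study its re-centered diameter
\[
D_n:=\max_{i,j\in[n]}C_{ij}-3\log n .
\]
The limit of $D_n$ was found by Bhamidi and van der Hofstad \cite{BH}, and our purpose is to prove their theorem more simply. We state it next, and compare the two proofs in Section~\ref{sec:disc}.

\section{Results}
\label{sec:res}

\subsection*{Construction of the limiting random variable}
Let $Y_1>Y_2>\cdots$ be the points of a Poisson process on $\mathbb{R}$ with intensity $\e^{-y}\,dy$. Independently of these, let $(\Lambda_{st})_{1\le s<t}$ be i.i.d.\ standard Gumbel variables, so that $\pr(\Lambda_{st}\le x)=\exp(-\e^{-x})$. Put
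\[
\Xi:=\max_{s<t}\,(Y_s+Y_t-\Lambda_{st}).
\]
We check in Section~\ref{sec:limit} that the maximum is a.s.\ attained, so that $\Xi$ is finite.

\begin{thm}[Diameter asymptotics \cite{BH}]
\label{thm:main}
As $n\to\infty$,
\[
\max_{i,j\in[n]}C_{ij}-3\log n\weakc\Xi .
\]
Moreover, $\Xi$ has finite mean and variance, and
\[
\E\big[\max_{i,j\in[n]}C_{ij}\big]-3\log n\to\E[\Xi],
\qquad
\var\big(\max_{i,j\in[n]}C_{ij}\big)\to\var(\Xi).
\]
\end{thm}

\noindent\textbf{Remark.} The proof gives $\pr(|D_n|>x)\le K\e^{-x/4}$ uniformly in $n$, so every moment converges.

\subsection{Basic notation}
Convergence in distribution is written $\weakc$, and \emph{whp} means with probability tending to one as $n\to\infty$. We always take $n\ge10$. The letter $K$ stands for an absolute constant that may change from line to line. The variables $\eta_k$, $\eta_{st}$ and $W_s$ are independent exponentials of mean one. The minimal edge weight and the flooding time of a vertex $i$ are
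\[
X_i:=\min_{j\ne i}E_{ij},\qquad \Flood[i]:=\max_{j}C_{ij}.
\]

\section{Background and related results}
\label{sec:disc}

\subsection{Distances in the mean-field model}
Janson \cite{J} showed that $C_{12}$, $\Flood[1]$ and the diameter are asymptotic to one, two and three times $\log n$. He found the fluctuations of the first two and asked for those of the third, which Theorem~\ref{thm:main} supplies. The joint limit of the distances between finitely many vertices was described by Aldous and Bhamidi \cite{AB,A} and is proved in \cite{BH}. For sparse random graphs, the first order of the weighted diameter is given in \cite{AL}. A variant of $\Xi$ appeared earlier in the work of Riordan and Wormald \cite{RW} on the barely supercritical Erd\H{o}s--R\'enyi graph.

\subsection{Comparison with the earlier proof}
The proof in \cite{BH} is the only one we know; section numbers below refer to its arXiv version. It studies the \emph{slow} vertices, those with $X_i\ge\log n-O(1)$. Their number is shown to be asymptotically Poisson by the Stein--Chen method (\S4.3). Distances between typical vertices are found by growing and freezing clusters one after another (\S4.4). They are transferred to the graph conditioned on the number of slow vertices by resampling edges (\S4.5). After a first moment estimate (\S4.6), the limit is identified through point process convergence and truncation (\S\S4.7--4.8). The moments take a further set of estimates (\S4.9).

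Our transfer step is a coupling (Proposition~\ref{prop:swap}) that lets us bound the slow vertices between two deterministic numbers of typical vertices. We therefore need neither the limit law of the number of slow vertices nor its independence from their distances, and Chebyshev's inequality replaces Poisson approximation. The typical distances come from a single exploration. The limit is identified without truncation, and both tail bounds follow in a few lines from estimates already at hand.

\subsection{Ideas taken from earlier work}
From \cite{BH} we take the focus on slow vertices, the observation that slowness translates the incident edge lengths, and the approximation of $\Xi$ by maxima of finite Gumbel arrays. Section~\ref{sec:reduction} is their first moment argument, reproved in a form that is uniform in $n$. The exploration in Section~\ref{sec:explicit} is Dijkstra's algorithm, as used in \cite{J}. The two-source case of formula \eqref{eq:cox} is known; see for instance Dey and Kim \cite[\S1.3]{DK}. Deducing a joint limit from an upper bound with the correct marginals is a device of Salez \cite{S}, also used in \cite{BH}.

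We quote two classical facts without proof.
\begin{enumerate}[(F1)]
\item If $\cY$ is a Yule process, which starts at $1$ and jumps from $k$ to $k+1$ at rate $k$, then $\e^{-r}\cY(r)$ converges a.s.\ as $r\to\infty$ to an exponential variable of mean one \cite[Chapter III]{AN}.
\item The increasing rearrangement of $(W_1,\ldots,W_m)$ is distributed as the vector with entries $\sum_{k=1}^s\eta_k/(m-k+1)$, $1\le s\le m$ \cite{R}.
\end{enumerate}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof idea}
Take $\mu$ large, put $L=\log(n/\mu)$, and call $i$ slow if $X_i>L$. There are about $\mu$ slow vertices. We show that:
\begin{enumerate}[(a)]
\item the largest distance among $m$ typical vertices is about $\log n+2\log m+\Xi$ for large $m$;
\item distances between slow vertices are $2L$ plus distances between typical vertices;
\item the diameter is attained at two slow vertices, except with small probability.
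\end{enumerate}
The diameter is thus about $2L+\log n+2\log\mu+\Xi=3\log n+\Xi$. The number of slow vertices enters only through its logarithm, which is why a law of large numbers for it is enough.

\medskip
\noindent\textbf{Organization of the proof.}
Section~\ref{sec:explicit} describes the exploration, and Section~\ref{sec:count} counts the slow vertices. Section~\ref{sec:joint} treats typical distances. Sections~\ref{sec:swap} and~\ref{sec:reduction} prove (b) and (c), and Section~\ref{sec:limit} completes (a). The last two sections deduce the theorem.

\subsection{Exploration from a set of vertices}
\label{sec:explicit}
Fix a non-empty set $A\subset[n]$, and say that $v$ is \emph{reached} at time $T(v):=\min_{i\in A}C_{iv}$. Each $v\notin A$ is reached through the last edge of its shortest path from $A$. These edges form a forest with one tree for each vertex of $A$. Let $\cF$ be the $\sigma$-field generated by the forest and the times $T(v)$. For $1\le k\le n-1$ put $\lambda_k:=k(n-k)/n$, and note that
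\begin{equation}
\label{eq:rates}
\frac1{\lambda_k}=\frac1k+\frac1{n-k},\qquad \sum_{k=1}^{n-1}\frac1{\lambda_k^2}\le K.
\end{equation}

\begin{lem}[Exploration]
\label{lem:explore}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item When $k$ vertices have been reached, the wait for the next one is distributed as $\eta_k/\lambda_k$, and the edge used is uniform among the $k(n-k)$ edges leaving the reached set. The wait and the edge are independent of each other and of the past.
\item Given $\cF$, the variables $\xi_{uv}:=E_{uv}-|T(u)-T(v)|$, for $\{u,v\}$ not in the forest, are i.i.d.\ exponential with mean $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let each edge be consumed at unit speed while exactly one of its ends is reached. Suppose that, given the past, the remaining lengths of the edges not yet in the forest are i.i.d.\ exponential with mean $n$, as they are at time $0$. The next step selects the smallest of the $k(n-k)$ remaining lengths on the boundary and subtracts it from the others there. By lack of memory, the minimum, its location and the new remaining lengths are independent, and the latter are again i.i.d.\ exponential with mean $n$. Induction gives (a). It also gives (b), since the total amount consumed from $\{u,v\}$ is $|T(u)-T(v)|$.
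\end{proof}

\subsection{The number of slow vertices}
\label{sec:count}
For $1\le\mu\le n$, define
\[
L:=\log(n/\mu),\qquad S:=\{i\in[n]\colon X_i>L\},\qquad N:=|S|.
\]
The vertices of $S$ are called \emph{slow}. We list them by label as $V_1<\cdots<V_N$.

\begin{lem}[Concentration]
\label{lem:count}
For all $1\le\mu\le n$, we have $\E[N]\le2\mu$ and $\E[(N-\mu)^2]\le7\mu$.
\end{lem}

\begin{proof}
Put $q=\e^{L/n}$, so that $1\le q\le1+1/\mu$ by Bernoulli's inequality. One vertex meets $n-1$ edges and two vertices meet $2n-3$. Hence $\E[N]=\mu q\in[\mu,\mu+1]$ and $\pr(1,2\in S)=q\,\pr(1\in S)^2$. It follows that $\var(N)\le\E[N]+(q-1)\E[N]^2\le6\mu$.
\end{proof}

\subsection{Joint convergence of typical distances}
\label{sec:joint}

\begin{prop}[Distances between $m$ fixed vertices]
\label{prop:typical}
Fix $m\ge2$. As $n\to\infty$,
\[
(C_{st}-\log n)_{s<t\le m}\weakc\Big(\log\frac{\eta_{st}}{W_sW_t}\Big)_{s<t\le m}.
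\]
\end{prop}

\begin{proof}
Explore from $A=[m]$, and let $Z_s(r)$ count the vertices of the tree of $s$ reached by time $r$. If $u$ is in the tree of $s$ and $v$ is in the tree of $t\ne s$, then the edge $\{u,v\}$ completes a path from $s$ to $t$ of length
\[
T(u)+E_{uv}+T(v)=2\max\{T(u),T(v)\}+\xi_{uv}.
\]
Let $\widetilde C_{st}\ge C_{st}$ be the smallest of these lengths. Different pairs $\{s,t\}$ involve disjoint sets of edges $\{u,v\}$. By Lemma~\ref{lem:explore}(b), the $\widetilde C_{st}$ are therefore independent given $\cF$, and for $y\ge0$,
\begin{equation}
\label{eq:cox}
\begin{split}
\pr(\widetilde C_{st}>y\mid\cF)
&=\exp\Big(-\frac1n\sum_{u,v}\big(y-2\max\{T(u),T(v)\}\big)_+\Big)\\
&=\exp\Big(-\frac1n\int_0^yZ_s(r/2)Z_t(r/2)\,dr\Big).
\end{split}
\end{equation}

By Lemma~\ref{lem:explore}(a), $(Z_1,\ldots,Z_m)$ is a Markov chain in which $Z_s$ increases by one at rate $Z_s(1-Z/n)$, where $Z=\sum_sZ_s$. We may thus realize it, for all $n$ at once, by slowing down $m$ independent Yule processes:
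\[
Z_s(r)=\cY_s(\tau(r)),\qquad \tau(r)=\int_0^r\big(1-Z(w)/n\big)\,dw.
\]
By (F1), a.s.\ $\e^{-r}\cY_s(r)\to W_s$ and $M:=\sup_r\e^{-r}\sum_s\cY_s(r)<\infty$. Since $\tau(r)\le r$, we get $Z(r)\le M\e^r$, and hence $0\le r-\tau(r)\le M\e^r/n$. So $n^{-1/2}Z_s((\log n+z)/2)$ is at most $M\e^{z/2}$, and tends to $W_s\e^{z/2}$ for each fixed $z$. Substituting $r=\log n+z$ and using dominated convergence,
\[
\frac1n\int_0^{\log n+x}Z_s(r/2)Z_t(r/2)\,dr\to\int_{-\infty}^xW_sW_t\e^z\,dz=W_sW_t\e^x\qquad\text{a.s.}
\]
With \eqref{eq:cox} this gives, for any real numbers $x_{st}$,
\[
\pr\big(\widetilde C_{st}-\log n>x_{st}\text{ for all }s<t\le m\big)\to\E\prod_{s<t\le m}\exp(-W_sW_t\e^{x_{st}}).
\]
This is the proposition with $\widetilde C$ in place of $C$.

When $m=2$, every path from $1$ to $2$ crosses from the first tree to the second along some edge $\{u,v\}$, and so has length at least $T(u)+E_{uv}+T(v)$. Thus $\widetilde C_{12}=C_{12}$ in that case. For general $m$, symmetry now shows that $C_{st}-\log n$ and $\widetilde C_{st}-\log n$ have the same limit law. Hence the non-negative variable $\arctan(\widetilde C_{st}-\log n)-\arctan(C_{st}-\log n)$ has mean tending to zero. By tightness, $\widetilde C_{st}-C_{st}\to0$ in probability.
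\end{proof}

\subsection{Distances between slow vertices}
\label{sec:swap}
The following coupling is the main step.

\begin{prop}[Exchanging slow and typical vertices]
\label{prop:swap}
Fix $\mu\ge1$ and $m\ge2$. One can couple $\cK_n$ with variables $(C'_{st})_{s<t\le m}$ such that $(C'_{st}-\log n)_{s<t\le m}$ has the limit in Proposition~\ref{prop:typical} and, whp,
\[
C_{V_sV_t}=2L+C'_{st}\qquad\text{for all }s<t\le\min\{N,m\}.
\]
\end{prop}

\begin{proof}
Enlarge $\cK_n$ to a complete graph with $m$ new vertices $1',\ldots,m'$, giving the new edges independent exponential lengths of mean $n$. The set $S$ and the distances $C_{ij}$ still refer to $\cK_n$. Put $H=[n]\setminus S$. Define new lengths by
\begin{equation}
\label{eq:swap}
E'_{s'v}:=E_{V_sv}-L,\qquad E'_{V_sv}:=E_{s'v}+L\qquad\big(s\le\min\{N,m\},\ v\in H\big),
\end{equation}
and by $E'=E$ on all other edges.

Prescribing $S$ imposes two conditions: the edges of $\cK_n$ that meet $S$ are longer than $L$, and each vertex of $H$ has an edge of length at most $L$ inside $H$. The second involves only edges inside $H$. So, given $S$, the variables $E_e-L$ for edges $e$ of $\cK_n$ meeting $S$, together with the lengths of the new edges, are i.i.d.\ exponential with mean $n$ and independent of the edges inside $H$. The exchange \eqref{eq:swap} permutes these i.i.d.\ variables. Therefore $E'$ has the same law as $E$, conditionally on $S$ and hence unconditionally.

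Let $C'_{st}$ be the $E'$-distance from $s'$ to $t'$. Proposition~\ref{prop:typical} applies to $(1+m/n)C'_{st}-\log(n+m)$, so $(C'_{st}-\log n)_{s<t\le m}$ has the stated limit. Moreover, whp:
\begin{enumerate}[(i)]
\item $\frac23L<C'_{st}<\frac43L$ for all $s<t\le m$;
\item every edge with both ends outside $H$ is longer than $4L$.
\end{enumerate}
Here (i) holds because $C'_{st}-L$ is tight. The edges in (ii) are unchanged by the exchange, and a union bound given $S$ shows that (ii) fails with probability at most $\E[(N+m)^2]\,4L/n$, which tends to zero by Lemma~\ref{lem:count}.

Assume (i) and (ii), and let $s<t\le\min\{N,m\}$. Call a path an \emph{$H$-path} if it has at least two edges and all its interior vertices lie in $H$. Replacing the ends $s',t'$ by $V_s,V_t$ is a bijection between $H$-paths, and by \eqref{eq:swap} it turns $E'$-length $\ell$ into $E$-length $\ell+2L$. It remains to check that both geodesics are $H$-paths.

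The $E'$-geodesic from $s'$ to $t'$ is shorter than $\frac43L$. It is not a single edge, by (ii), and it visits no third new vertex, by (i). It visits no slow vertex, since all edges there have $E'$-length above $L$. So it is an $H$-path, and consequently $C_{V_sV_t}\le2L+C'_{st}<4L$. By (ii), the geodesic from $V_s$ to $V_t$ in $\cK_n$ then uses no edge inside $S$. If it visited a third slow vertex, it would contain four edges longer than $L$. So it too is an $H$-path.
\end{proof}

\subsection{Reduction to slow vertices}
\label{sec:reduction}
Once the minimal edge weights at its two ends are subtracted, a distance has a light tail. The next lemma quantifies this.

\begin{lem}[Distance between two pairs]
\label{lem:pairs}
Let $R$ be the distance between two fixed disjoint two-element subsets of $[n]$. Then $\E[\e^{3R/2}]\le Kn^{3/2}$.
\end{lem}

\begin{proof}
Explore from the first pair. By Lemma~\ref{lem:explore}(a), the other vertices are reached in uniform order, independently of the waits. Hence, for $1\le\ell\le n-3$, with probability $\ell/\binom{n-2}2$ exactly $\ell$ vertices remain unreached when the second pair is first hit. In that case $R=\sum_{k=2}^{n-1-\ell}\eta_k/\lambda_k$. Here $\lambda_k\ge8/5>3/2$, so by \eqref{eq:rates},
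\[
\prod_{k=2}^{n-1-\ell}\Big(1-\frac3{2\lambda_k}\Big)^{-1}
\le K\exp\Big(\frac32\sum_{k=2}^{n-1-\ell}\frac1{\lambda_k}\Big)
\le K\Big(\frac{n^2}{\ell}\Big)^{3/2}.
\]
Summing over $\ell$ gives $\E[\e^{3R/2}]\le Kn\sum_{\ell\le n}\ell^{-1/2}\le Kn^{3/2}$.
\end{proof}

A union bound, together with $n^{1/n}\le2$, gives
\begin{equation}
\label{eq:max}
\pr\big(\max_jX_j>\log n+b\big)\le n\e^{-(1-1/n)(\log n+b)}\le2\e^{-b/2}\qquad(b\ge0).
\end{equation}

\begin{prop}[Flooding from vertices with a short edge]
\label{prop:reduction}
If $a\ge-\log n$, $b\ge0$ and $x\ge a+b$, then
\[
\pr\big(\exists i\colon X_i\le\log n+a,\ \Flood[i]>3\log n+x\big)
\le2\e^{-b/2}+K\e^{(\frac12+\frac2n)(a+b)-\frac32x}.
\]
\end{prop}

\begin{proof}
Put $\bar a=\log n+a$, $\bar b=\log n+b$ and $y=3\log n+x$. Then $\bar a,\bar b\ge0$ and $y>\bar a+\bar b$. By \eqref{eq:max}, the probability in question is at most $2\e^{-b/2}+n^2p$, where
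\[
p:=\pr(X_1\le\bar a,\ X_2\le\bar b,\ C_{12}>y).
\]
For $i=1,2$, let $X_i^*=\min_{v\ge3}E_{iv}$, attained at $v=U_i$. The $X_i^*$ are independent exponentials of rate $1-2/n$. On the event defining $p$ we have $E_{12}\ge C_{12}>\bar a+\bar b$. This forces $X_i=X_i^*$ for $i=1,2$, as well as $E_{12}>X_1^*+X_2^*$ and $U_1\ne U_2$.

Condition on $X_1^*$, $X_2^*$, on distinct values of $U_1,U_2$, and on the event $E_{12}>X_1^*+X_2^*$. For $i=1,2$, subtract $X_i^*$ from every edge at $i$. This shortens each self-avoiding path from $1$ to $2$ by $X_1^*+X_2^*$. The edges $\{1,U_1\}$ and $\{2,U_2\}$ now have length zero, and by lack of memory the others are i.i.d.\ exponential with mean $n$. So $C_{12}-X_1^*-X_2^*$ has the conditional law of $R$. By Markov's inequality and Lemma~\ref{lem:pairs},
\[
p\le Kn^{3/2}\e^{-3y/2}\int_0^{\bar a}\!\!\int_0^{\bar b}\e^{(\frac12+\frac2n)(u+v)}\,dv\,du
\le Kn^{-2+4/n}\,\e^{(\frac12+\frac2n)(a+b)-\frac32x}.
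\]
Since $n^{4/n}$ is bounded, the claim follows.
\end{proof}

\subsection{The limiting random variable}
\label{sec:limit}
The points $\Gamma_s:=\e^{-Y_s}$ form a rate-one Poisson process on $(0,\infty)$, and $\e^{-\Lambda_{st}}$ is exponential with mean one. We may therefore write
\[
\Xi=\max_{s<t}\log\frac{\eta_{st}}{\Gamma_s\Gamma_t},\qquad \Gamma_s=\sum_{k=1}^s\eta_k .
\]
By the Borel--Cantelli lemma, a.s.\ $\eta_{st}\le\sqrt t$ for all but finitely many pairs $s<t$. Since $\Gamma_s\ge\Gamma_1$ and $\Gamma_t/t\to1$, the terms tend to $-\infty$ as $t\to\infty$, uniformly in $s<t$. So the maximum is attained. For $m\ge2$, define
\[
\Xi_m:=\max_{s<t\le m}\log\frac{\eta_{st}}{\Gamma_{s,m}\Gamma_{t,m}},\qquad
\Gamma_{s,m}:=\sum_{k=1}^s\frac{m}{m-k+1}\,\eta_k .
\]

\begin{lem}[Monotone approximation]
\label{lem:limit}
We have $\Xi_m\uparrow\Xi$ a.s.\ as $m\to\infty$, and
\[
\max_{s<t\le m}\log\frac{\eta_{st}}{W_sW_t}\stackrel{d}{=}\Xi_m+2\log m .
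\]
\end{lem}

\begin{proof}
The first claim holds because $\Gamma_{s,m}\downarrow\Gamma_s$ for each $s$. For the second, relabel $[m]$ so that the $W_s$ increase. The relabeled $\eta_{st}$ are still i.i.d.\ and independent of the $W_s$. By (F2), the ordered $W_s$ are distributed as $(\Gamma_{s,m}/m)_{s\le m}$.
\end{proof}

\subsection{Convergence in distribution}
\label{sec:weak}
Fix $x$ with $\pr(\Xi=x)=0$. Let $h\ge2$ be an integer, put $\mu=h^3$ and $m_\pm=h^3\pm h^2$, and take $h$ so large that $x\ge-\frac12\log\mu$. By Lemma~\ref{lem:count} and Chebyshev's inequality, $m_-\le N\le m_+$ with probability at least $1-7/h$.

Apply Proposition~\ref{prop:swap} with $m=m_+$. By Lemma~\ref{lem:limit}, as $n\to\infty$,
\[
D_n^\pm:=\max_{s<t\le m_\pm}(2L+C'_{st})-3\log n\weakc\Xi_h^\pm:=\Xi_{m_\pm}+2\log(1\pm1/h).
\]
Outside an event of probability at most $7/h+o(1)$, the coupling gives
\[
D_n^-\le\max_{i,j\in S}C_{ij}-3\log n\le D_n^+.
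\]
The middle term is at most $D_n$. If it is at most $x$ while $D_n>x$, then some $i\notin S$ has $\Flood[i]>3\log n+x$. By Proposition~\ref{prop:reduction} with $a=-\log\mu$ and $b=\frac12\log\mu$, this has probability at most $(2+K\e^{-3x/2})h^{-3/4}$. Therefore
\begin{align*}
\liminf_{n\to\infty}\pr(D_n>x)&\ge\pr(\Xi_h^->x)-7/h,\\
\limsup_{n\to\infty}\pr(D_n>x)&\le\pr(\Xi_h^+\ge x)+7/h+(2+K\e^{-3x/2})h^{-3/4}.
\end{align*}
As $h\to\infty$, Lemma~\ref{lem:limit} gives $\Xi_h^\pm\to\Xi$ a.s., so both bounds tend to $\pr(\Xi>x)$. This proves $D_n\weakc\Xi$.

\subsection{Convergence of moments}
\label{sec:moments}
We show that $\pr(|D_n|>x)\le K\e^{-x/4}$ for all $x\ge0$ and $n\ge10$.

\medskip
\noindent\textbf{Upper bound.}
By \eqref{eq:max} and Proposition~\ref{prop:reduction} with $a=b=x/2$,
\[
\pr(D_n>x)\le4\e^{-x/4}+K\e^{-x/2}.
\]

\noindent\textbf{Lower bound.}
Since $D_n\ge-3\log n$, we may assume $x\le3\log n$. Take $\mu=\e^{x/3}\in[1,n]$, so that $3\log n-x=3L$. By Lemma~\ref{lem:explore}(a), $F_i:=\Flood[i]-X_i$ is independent of $X_i$ and is distributed as $\sum_{k=2}^{n-1}\eta_k/\lambda_k$. By \eqref{eq:rates},
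\[
\E[\e^{-F_1}]=\prod_{k=2}^{n-1}\Big(1+\frac1{\lambda_k}\Big)^{-1}
\le K\exp\Big(-\sum_{k=2}^{n-1}\frac1{\lambda_k}\Big)\le\frac K{n^2},
\]
and so $\pr(F_1\le2L)\le K\e^{2L}/n^2=K/\mu^2$. If the diameter is at most $3L$, then every slow vertex $i$ has $F_i\le2L$. Hence, by Lemma~\ref{lem:count},
\[
\pr(D_n\le-x)\le\pr(N=0)+\E[N]\,\pr(F_1\le2L)\le K/\mu=K\e^{-x/3}.
\]

The two bounds make every power of $D_n$ uniformly integrable. Together with $D_n\weakc\Xi$, this shows that all moments of $\Xi$ are finite and that $\E[D_n^k]\to\E[\Xi^k]$ for each integer $k\ge1$. The cases $k=1,2$ complete the proof of Theorem~\ref{thm:main}.\qed

\end{document}
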